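\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{observations}[theorem]{Observations}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\td}{\operatorname{td}}

\begin{document}
\title{An Ax--Schanuel theorem for the\\ Riemann--Hilbert map of Painlev\'e IV}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extended Riemann--Hilbert map of the fourth Painlev\'e equation is an analytic isomorphism between algebraic threefolds. We prove that it satisfies the Ax--Schanuel inequality, for all values of the parameters and with time and monodromy both allowed to vary. The exceptions are exactly the Riccati locus and the rational solutions. We also express the Stokes multipliers of the rank three Lax pair of Noumi and Yamada in terms of the rank two monodromy data, so that the theorem holds for both families of connections.
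\end{abstract}

\section*{Introduction}
The subject of this paper is the algebraic relations between a connection in the isomonodromy family of PIV, the time $t\in T=\C$, and the monodromy data. Van der Put and Top \cite{PT}, building on \cite{PSa}, proved that the extended Riemann--Hilbert map
\[RH^{ext}:\M^+(\theta_0,\theta_\infty)\rightarrow\mathcal{R}^+(\theta_0,\theta_\infty)\times T\]
is an analytic isomorphism. They deduced that $\M^+$ is the Okamoto--Painlev\'e space and that PIV has the Painlev\'e property. See \cite{IS} for other irregular connections, and \cite{PSi,Sib} for Stokes matrices.

Both sides of $RH^{ext}$ are algebraic varieties. We sharpen the theorem by comparing the two algebraic structures. The graph of the Riemann--Hilbert map has codimension two in $\M^+\times\mathcal{R}^+$, so an algebraic subvariety $V$ is expected to meet it in dimension $\dim V-2$. Theorem \ref{main} determines all intersections of positive dimension which are larger than expected:

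\smallskip
{\it Let $\theta_0,\theta_\infty\in\C$ be arbitrary and let $U\subset\M^+$ be a connected analytic submanifold of dimension $d\geq1$, contained neither in the Riccati locus nor in a rational solution. On $U$, the time, the coordinates of the connection and the monodromy data generate a field of transcendence degree at least $d+2$ over $\C$.}
\smallskip

This is the analogue of the theorem of Ax \cite{Ax} for the exponential map. The bound is attained for every $d$, and both exceptions are needed. The parameters $\theta_0,\theta_\infty$ are constant along $U$.

Two consequences were known. One is that the Riemann--Hilbert map at a fixed time is not algebraic, see \cite{RS}. The other is the case of constant monodromy: a solution of PIV which is neither rational nor of Riccati type satisfies no algebraic differential equation of order one over $\C(t)$. This is contained in the work of Noumi--Okamoto \cite{NO} and Umemura--Watanabe \cite{UW}, which we do not use. For connections of rank one on a fixed variety, Simpson \cite{S2} described the subvarieties which are algebraic on both sides, and Pila--Tsimerman \cite{PiT} proved an Ax--Schanuel theorem. There the moduli spaces are commutative groups. Our proof rests instead on the growth of the monodromy at infinity, a source of transcendence which goes back to Simpson \cite{S1}. The WKB estimates are of a classical kind \cite{F,Sib}; for PIV see \cite{Ka,Sh}.

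Section 1 introduces coordinates and Section 2 proves the theorem. The main difficulty is an algebraic family of connections which grows no faster than the solutions of PIV. Section 3 identifies the two Riemann--Hilbert maps of \cite{PT}, of rank two and of rank three. Their relation is recorded as unknown in \cite{RS}.

\section{The classical family and its monodromy surface}
Fix $\theta_0,\theta_\infty\in\C$ and put $\alpha=e^{\pi i\theta_\infty}$, $s=2\cos\pi\theta_0$, $\kappa=\frac{\theta_0}{2}(\frac{\theta_0}{2}-1)$ and
\[R(z)=z^4+tz^3+(\tfrac{t^2}{4}+\theta_\infty)z^2.\]

\noindent{\it The connections.} We recall $\M=\M(\theta_0,\theta_\infty)$ from \cite[\S2.1]{PT}. Its points are the operators $z\frac{d}{dz}+A$, with $A=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ and
\[a=a_0+a_1z+a_2z^2,\quad b=b_{-1}z^{-1}+\dots+b_2z^2,\quad c=c_1z+c_2z^2\neq0,\]
such that $a^2+bc\in R(z)+\C z+a_0+\kappa$. They are taken modulo the gauge matrices $\left(\begin{smallmatrix}1&\lambda_0+\lambda_1/z\\0&\lambda\end{smallmatrix}\right)$. Let $q\in\mathbb{P}^1$ be the zero of $c/z$. There are two affine charts.

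On $ST_1=\{q\neq0\}$ one takes $a=vz^2$, $c=z(1-uz)$ and $a^2+bc=R(z)+H_1z+\kappa$. The coordinates $t,u,v,H_1$ satisfy
\[v^2=1+tu+(\tfrac{t^2}{4}+\theta_\infty)u^2+H_1u^3+\kappa u^4.\]
On $ST_2=\{q\neq\infty\}$ one takes $a=p$, $c=z(z-q)$ and $a^2+bc=R(z)+H_2z+p+\kappa$. The coordinates $t,q,p,H_2$ satisfy
\[p^2-p-\kappa=R(q)+H_2q.\]
The gluing is $u=1/q$, $v=p/q^2$, $H_1=H_2+p/q$. We write $\M_{t_0}$ for the fibre $t=t_0$. The isomonodromic families, also called {\it solutions}, are given by $p=q'+\frac12$ and
\[q''=\frac{(q')^2}{2q}+\frac32q^3+tq^2+\frac{t^2+4\theta_\infty}{8}\,q-\frac{(\theta_0-1)^2}{8q}.\]

\noindent{\it The monodromy data.} The coefficient of $z^2$ in $A$ has eigenvalues $\pm1$. Choose eigenvectors $e_\pm$ with $\det(e_+,e_-)=1$. For $k\in\mathbb{Z}$ let $\pm$ be the sign $(-1)^k$. On the universal covering of $\C^*$ the equation $zy'+Ay=0$ has a unique solution with an asymptotic expansion
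\[y_k\sim z^{\mp\theta_\infty/2}e^{\mp(z^2+tz)/2}(e_\pm+O(z^{-1})),\qquad|\arg z-k\pi/2|<3\pi/4.\]
Put $W_{k,l}=\det(y_k,y_l)$. Since $W_{k,k+1}=(-1)^k$, we have
\[y_{k+1}=y_{k-1}+s_ky_k,\]
where the $s_k$ are the Stokes multipliers. Uniqueness gives $y_k(z)=\alpha^{\pm1}y_{k+4}(e^{2\pi i}z)$, and hence $s_{k+4}=\alpha^{\pm2}s_k$. The functions
\[x_k:=1+s_ks_{k+1}\]
depend only on $k$ modulo $4$. They do not depend on the gauge or on $e_\pm$, and they are holomorphic on $\M$. Write $x=(x_1,\dots,x_4)$.

\begin{lemma}\label{surface}
{\rm(1)} $x_k=(-1)^{k-1}W_{k-1,k+2}$ and $x_kx_{k+1}-1=-W_{k-1,k+3}W_{k,k+2}$.

\noindent{\rm(2)} The map $x$ takes its values in the irreducible surface $\X\subset\C^4$ given by
\[\alpha^{-1}x_1x_3+\alpha(x_2+x_4)=s+\alpha,\qquad\alpha x_2x_4+\alpha^{-1}(x_1+x_3)=s+\alpha^{-1}.\]
{\rm(3)} Let $(g_k)$ be one of the two families $(x_k)$ and $(x_kx_{k+1}-1)$. Consider a point of $\X$ over a field with a non-archimedean absolute value which is trivial on $\C$. If $|g_k|\leq1$ and $|g_{k+2}|\leq1$ for some $k$, then $|x_l|\leq1$ for all $l$. In particular $g_k=g_{k+2}=0$ defines a finite subset of $\X$.
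\end{lemma}
\begin{proof}
(1) The first formula follows from $y_{k+2}=x_ky_k+s_{k+1}y_{k-1}$. The second is the Pl\"ucker relation for $y_{k-1},y_k,y_{k+2},y_{k+3}$.

(2) The monodromy $y(z)\mapsto y(e^{-2\pi i}z)$ has trace $s$, by the exponents at $z=0$. It maps $y_0,y_1$ to $\alpha y_4,\alpha^{-1}y_5$. By the recurrence, $y_4=x_2y_0+*\,y_1$ and $y_5=*\,y_0+(x_1x_3+s_1s_4)y_1$. As $s_1s_4=\alpha^2(x_4-1)$, this gives the first equation. The basis $y_1,y_2$ gives the second. Elimination of $x_4$ leaves an equation $x_1(1-x_2x_3)+x_3+P(x_2)=0$ with $P$ a polynomial, and this is irreducible.

(3) Suppose that $|x_l|>1$ and that $|x_l|$ is maximal. The equation containing $x_lx_{l+2}$ gives $|x_{l+2}|\leq1$. The other equation then gives $|x_{l-1}x_{l+1}|=|x_l|$. For the first family, $x_{l\pm1}$ must be $g_k,g_{k+2}$, a contradiction. For the second family, one of $|x_lx_{l\pm1}|$ is at most $1$. Then $|x_{l-1}x_{l+1}|\leq1$ by maximality, again a contradiction.
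\end{proof}

\begin{observations}\label{ric} {\it The Riccati locus.}
Let $\Z\subset\M$ be the set of connections which are reducible or whose monodromy at $z=0$ is $\pm1$. For the link with the Riccati solutions see \cite[\S2.2]{PT} and \cite{ST}.

The point $x$ determines the products $s_is_j$ with $i\in\{1,3\}$ and $j\in\{2,4\}$. These all vanish, that is $x=(1,1,1,1)$, exactly in the reducible case. Otherwise they determine the Stokes data up to rescaling $e_\pm$. If the monodromy is $\varepsilon=\pm1$, then Lemma \ref{surface}(1) gives $x=\varepsilon(\alpha,\alpha^{-1},\alpha,\alpha^{-1})$. So $\Z$ is the preimage under $x$ of a finite set.

Outside $\Z$ the level structures of \cite{PT} are uniquely determined. There $\M^+=\M$, and $x$ determines the point of $\mathcal{R}^+$. From \cite[Corollary 2.5 and \S2.2]{PT} we use only the following consequence.
\begin{equation}\label{RH}
\text{\it Outside $\Z$, the map $(x,t)$ is injective and the fibres of $x$ are solutions.}
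\end{equation}
In particular, a compact irreducible analytic subset of positive dimension lies in $\Z$, since $x$ and $t$ are constant on it.

Finally, $\Z$ is a proper algebraic subset of $\M$. Indeed, scalar monodromy means that $\theta_0\in\mathbb{Z}$ and that the coefficient of the logarithm in the Frobenius expansions vanishes. Reducibility means that there is a solution $z^{\mp\theta_\infty/2}e^{\mp(z^2+tz)/2}P(z)$, with $P\neq0$ a vector of Laurent polynomials. The degrees in $P$ are bounded by the local exponents, so this is a determinantal condition. That $\Z\neq\M$ follows, for instance, from Proposition \ref{asym} below.
\end{observations}

\section{The graph of $RH^{ext}$}
\subsection{The monodromy near infinity of $\M$}
Put $H=H_2$ where $|q|\leq1$ and $H=H_1$ where $|q|>1$. The {\it height} is the semialgebraic function
\[h=\max(1,|t|,|H|^{1/3}).\]
By the equations of the charts, the sets $\{h\leq r\}$ are relatively compact in $\M$. For $|q|>1$ we have $(p/q)^2=R(q)/q^2+H/q+\kappa/q^2$. Therefore
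\begin{equation}\label{HH}
H-H_2=O(\max(h,|q|)^{3/2})\quad\text{on }ST_2.
\end{equation}

A {\it scaled sequence} with limit $(t_*,H_*)\in\C^2$ consists of points $m_n\in\M$ and real numbers $\rho=\rho_n\to\infty$ such that $t_n:=t(m_n)/\rho\to t_*$ and $H(m_n)/\rho^3\to H_*$. We put $\hbar=\rho^{-2}$ and
\[Q=(z+t_*/2)^2+H_*/z,\qquad\Xi=(z^2+t_*z)/2.\]
If $|q|\leq\rho$, represent $m_n$ by its matrix $A$ in $ST_2$; then $p=O(\rho^2)$. If $|q|>\rho$, take its matrix in $ST_1$ and replace $b,c$ by $b/\rho,\rho c$; then $v=O(1)$. Put $A_n(z)=\hbar A(\rho z)$. By (\ref{HH}), $-\det A_n=z^2Q_n$ with
\[Q_n=(z+t_n/2)^2+\hbar\theta_\infty+(H_*+o(1))z^{-1}+o(1)z^{-2}.\]
The diagonal of $A_n$ has bounded coefficients. Its lower left entry is $z(z-\epsilon)$ or $z(1-\epsilon z)$ with $|\epsilon|\leq1$. Dividing by this entry, one sees that the upper right entry has bounded coefficients too. We take the vectors $e_\pm$ bounded in $n$.

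A {\it path of type $(k,l)$} is a piecewise smooth path $\gamma$ on the universal covering of $\C^*$ which avoids the zeros of $Q$, comes from infinity along a half-line with $\arg z\to k\pi/2$, and leaves along a half-line with $\arg z\to l\pi/2$. Its {\it length} is
\[L(\gamma)=\lim\Big(\int_{z_-}^{z_+}|\re(\sqrt{Q}\,dz)|-|\re\Xi(z_-)|-|\re\Xi(z_+)|\Big),\]
where $z_-,z_+$ tend to the two ends. The limit exists because $\pm\sqrt Q=\Xi'+O(z^{-2})$. It may be negative. The path is {\it progressive} if $\re(\sqrt Q\,\gamma')>0$ everywhere, one-sided derivatives included, for a continuous branch of $\sqrt Q$.

\begin{lemma}\label{wkb}
For a scaled sequence and a path $\gamma$ of type $(k,l)$,
\[\limsup\hbar\log|W_{k,l}|\leq L(\gamma).\]
If $\gamma$ is progressive, then $\hbar\log|W_{k,l}|\to L(\gamma)$.
\end{lemma}
\begin{proof}
It suffices to treat subsequences on which $A_n$ converges. Parametrize $\gamma$ by arc length $\sigma\in\mathbb{R}$ and put $\lambda_n=\sqrt{Q_n}\,\gamma'$. The matrices $z^{-2}A_n$ are polynomials in $1/z$. For large $n$ their eigenvalues are uniformly separated on $\gamma$, the two ends included. Hence $A_n$ is diagonalized along $\gamma$ by matrices $G_n(\sigma)\in{\rm SL}_2$ with $G_n=O(1)$ and $G_n'=O((1+\sigma^2)^{-1})$, uniformly in $n$. Writing $y(\rho\gamma(\sigma))=G_n\chi$, we obtain
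\[\chi'=\big(\hbar^{-1}\lambda_n\operatorname{diag}(-1,1)+O((1+\sigma^2)^{-1})\big)\chi.\]

Put $\Xi_n=(z^2+t_nz+\hbar\theta_\infty\log z)/2$ and define $L_n$ as $L(\gamma)$ with $Q_n,\Xi_n$ in place of $Q,\Xi$. Since $\pm\sqrt{Q_n}=\Xi_n'+O(z^{-2})$ uniformly, $L_n\to L(\gamma)$. For fixed $n$, the function $\|y_k(\rho z)\|\exp(\hbar^{-1}|\re\Xi_n|)$ has a limit at the initial end, and its logarithm is $O(\log\rho)$. The same holds for $y_l$ at the final end. Apply Gronwall's inequality from each end up to $\sigma=0$ and evaluate the determinant there. This gives $\log|W_{k,l}|\leq\hbar^{-1}L_n+O(\log\rho)$.

Let $\gamma$ be progressive. For large $n$, $\re\lambda_n$ has a positive lower bound independent of $n$ and $\sigma$. The ratio $r=\chi_1/\chi_2$ satisfies $r'=-2\hbar^{-1}\lambda_nr+O(1)$ as long as $|r|\leq1$. So the cone $|\chi_1|\leq\frac12|\chi_2|$ is invariant for increasing $\sigma$, and in it
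\[(\log|\chi_2|)'=\hbar^{-1}\re\lambda_n+O((1+\sigma^2)^{-1}).\]
For $y_k$ the ratio $r$ tends to $0$ as $\sigma\to-\infty$, so $y_k$ stays in this cone. Symmetrically, $y_l$ stays in the cone $|\chi_2|\leq\frac12|\chi_1|$. At $\sigma=0$, $|W_{k,l}|$ is therefore at least $\frac34$ times the product of the absolute values of the two dominant coordinates. Thus $\log|W_{k,l}|\geq\hbar^{-1}L_n+O(\log\rho)$.
\end{proof}

\begin{proposition}\label{asym}
Consider a scaled sequence with $t_*=0$ and $H_*\neq0$. Put $\eta_k=-e^{(2k+1)\pi i/4}H_*$. If $|\arg\eta_k|<3\pi/4$, then
\[\hbar\log|x_k|\to c_0\re\eta_k^{2/3},\qquad c_0=\sqrt3\int_0^\infty\big(\sqrt{r^2+1/r}-r\big)dr>0.\]
Moreover there is a constant $C>1$ such that, on $\M$,
\begin{equation}\label{big}
h\geq C(1+|t|)\quad\text{implies}\quad\max_k|x_k|\geq e^{h^2/C}.
\end{equation}
\end{proposition}
\begin{proof}
Put $\eta=\eta_k$, $z=e^{(2k+1)\pi i/4}\zeta$ and $\zeta=w^2$. Then
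\[Q\,dz^2=-(\zeta^2+\eta/\zeta)\,d\zeta^2=-4(\eta+w^6)\,dw^2.\]
Let $\gamma$ come in along $\arg w=-3\pi/8$ up to $|w|=\delta$, go vertically upwards, and leave along $\arg w=3\pi/8$. It has type $(k-1,k+2)$. On the rays $\zeta=re^{\pm3\pi i/4}$ we have $Q\,dz^2=(r^2+\eta e^{\mp\pi i/4}/r)\,dr^2$. The coefficient avoids $(-\infty,0]$, so $\re(\sqrt Q\,dz)$ has no zeros on the rays. Near $w=0$ take $\sqrt Q\,dz=-2i\sqrt{\eta+w^6}\,dw$. On the three pieces of $\gamma$ its argument is close to $\frac12\arg\eta+\frac\pi8$, $\frac12\arg\eta$ and $\frac12\arg\eta-\frac\pi8$. These lie in $(-\frac\pi2,\frac\pi2)$, so $\gamma$ is progressive for small $\delta$.

By Lemmas \ref{surface} and \ref{wkb}, $\hbar\log|x_k|\to L(\gamma)$. Letting $\delta\to0$, we find
\[L(\gamma)=\re\sum_\pm\int_0^\infty\Big(\sqrt{r^2+\eta e^{\mp\pi i/4}/r}-r\Big)dr=c_0\re\eta^{2/3}.\]
Here we used that $\int_0^\infty(\sqrt{r^2+\beta/r}-r)dr$ is proportional to $\beta^{2/3}$ for $|\arg\beta|<\pi$, by scaling and analytic continuation.

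If (\ref{big}) failed for every $C$, there would be a scaled sequence with $\rho=h$, $t_*=0$, $|H_*|=1$ and $\limsup\hbar\log|x_k|\leq0$ for all $k$. But $\eta_{k+1}=i\eta_k$, so $|\arg\eta_k|\leq\pi/4$ for some $k$, a contradiction.
\end{proof}

When $h$ is comparable to $|t|$, the function $Q$ may have a double zero. In this range we only need upper bounds, and these allow for multiple zeros.

\begin{proposition}\label{decay}
For every $E\in\C$ there are $\phi\in\mathbb{R}$, $k\in\mathbb{Z}$ and a family $(g_l)$ as in Lemma {\rm\ref{surface}(3)} with the following property. Put $\phi_j=\phi+j\pi/2$. For every $j\in\mathbb{Z}$ and every scaled sequence with limit $(e^{i\phi_j},Ee^{3i\phi_j})$,
\[\limsup\hbar\log|g_{k+j}|<0.\]
\end{proposition}
\begin{proof}
Multiplication by $i$ turns a path of type $(k,l)$ for $(t_*,H_*)$ into a path of type $(k+1,l+1)$ for $(it_*,i^3H_*)$ of the same length. So it suffices to construct suitable paths for $j=0$.

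{\it The case $E=0$.} Take $\phi=0$, so that $Q=(z+\frac12)^2$. Let $\gamma_1$ follow the positive real axis down to $\delta$, turn once around $0$ and return. It has type $(0,4)$ and length $O(\delta)$. The line $\re z=-\frac12-\delta$, run downwards, is a path $\gamma_2$ of type $(1,3)$ and length $-\frac14+\delta^2$. For small $\delta$ the sum of the lengths is negative. Apply Lemma \ref{wkb} to $x_1x_2-1=-W_{0,4}W_{1,3}$.

{\it The case $E\neq0$.} In the variable $w=\sqrt z$, the differential $Q\,dz^2$ is polynomial and does not vanish at $w=0$. For a polynomial quadratic differential, two points are joined by at most one geodesic, and a trajectory ray which meets no zero tends to infinity \cite[\S14.2]{St}. Up to a rotation of $z$, varying $\phi$ multiplies $Q\,dz^2$ by $e^{4i\phi}$. Hence we can choose $\phi$ such that the trajectory $\Gamma$ of $\re(\sqrt Q\,dz)=0$ which starts at $z=0$ meets no zero and tends to infinity.

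Near infinity, $\sqrt Q$ has a primitive $\Theta=\Xi+O(1/z)$, and $\sqrt{2\Theta}=z+O(1)$ is a coordinate. On the far part of $\Gamma$, $\re\Theta$ is constant. So $\Gamma$ goes to infinity between two directions $l\pi/2$ and $(l+1)\pi/2$. Take $z_0\in\Gamma$ far out. In the coordinate $\sqrt{2\Theta}$, the curve $\im\Theta=\im\Theta(z_0)$ through $z_0$ is a branch of a hyperbola, and $\re\Theta$ is monotone on it. Replacing its far ends by half-lines, we get a path of type $(l+1,l)$ and length $0$.

We modify this path. The two lifts of the arc of $\Gamma$ from $0$ to $z_0$ form a compact regular trajectory arc through $w=0$. Consider a parallel trajectory arc at a small distance $\delta$, measured with $|\sqrt Q\,dz|$. Its image in the $z$-plane joins the two points of our path at distance $\delta$ from $z_0$. It runs inwards along one side of $\Gamma$, turns once around $0$ in the positive sense, and returns along the other side. Substitute it for the segment between these two points. The new arc contributes nothing to the length, and the removed segment contributed $2\delta$. So the new path has type $(l+1,l+4)$ and length $-2\delta$. Apply Lemma \ref{wkb} to $x_{l+2}=\pm W_{l+1,l+4}$.
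\end{proof}

\subsection{Reduction to algebraic curves}
In this subsection and the next, $V\subset\M\times\X$ is a closed algebraic subvariety {\it of dimension at most two}, and
\[\Sigma=\{m\in\M\mid(m,x(m))\in V\}.\]
This is a closed analytic subset of $\M$. Any three regular functions on $ST_i\times\X$ satisfy a nonzero polynomial relation on $V$.

\begin{lemma}\label{elim}
{\rm(1)} There are a polynomial $\ell\neq0$ and a number $N$ such that $|\ell(t)|\,h\leq N(1+|t|)^N$ on $\Sigma$.

\noindent{\rm(2)} There is $r>1$ such that $\Sigma\cap\M_{t_0}\cap\{|q|=r\}$ is compact for every $t_0$.

\noindent{\rm(3)} Only finitely many numbers occur as a limit of $H/|H|$ along a sequence in $\Sigma$ with $h/(1+|t|)\to\infty$.
\end{lemma}
\begin{proof}
(1) For $i=1,2$ and $k=1,\dots,4$ take a relation $P_{ik}(t,H_i,x_k)=0$. Let $\ell_{ik}(t)H_i^ex_k^d$ be its leading term, where first $d$ and then $e$ is maximal. Put $\ell=\prod\ell_{ik}$. The assertion is clear where $h<C(1+|t|)$. At any other point of $\Sigma$ we have $|H_i|=h^3$ for some $i$, and $|x_k|\geq e^{h^2/C}$ for some $k$ by (\ref{big}). Division of the relation by $H_i^ex_k^d$ gives, for a constant $N_0$,
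\[|\ell_{ik}(t)|\leq N_0(1+|t|)^{N_0}\big(h^{-3}+h^{N_0}e^{-h^2/C}\big).\]
This proves (1).

(2) Apply the same argument to relations between $u,H_1,x_k$. Choose $r>1$ such that their leading coefficients have no zero on $|u|=1/r$. Then $h$ is bounded on the given closed set.

(3) Let $H_*$ be such a limit. With $\rho=h$ we have a scaled sequence with limit $(0,H_*)$, and we may assume $H=H_i$ on it. Choose $k$ such that $\psi=\arg\eta_k\in[-\pi/2,0]$. Proposition \ref{asym} applies to both $x_k$ and $x_{k+1}$. Fix in advance, for each $i,k$, a relation $\sum P_{ab}(H_i)x_k^ax_{k+1}^b=0$. For $P_{ab}\neq0$,
\[\hbar\log|P_{ab}(H_i)x_k^ax_{k+1}^b|\to c_0\big(a\cos\tfrac{2\psi}{3}+b\cos\tfrac{2\psi+\pi}{3}\big).\]
Two of these limits must be equal, which leaves finitely many values of $\psi$.
\end{proof}

\begin{proposition}\label{vertical}
Every irreducible component $Y$ of positive dimension of $\Sigma\cap\M_{t_0}$ is compact, and therefore lies in $\Z$.
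\end{proposition}
\begin{proof}
Suppose that $Y$ is not compact. With $r$ as in Lemma \ref{elim}(2), put $Y_1=Y\cap\{|q|\geq r\}$ and $Y_2=Y\cap\{|q|\leq r\}$. Choose $i$ such that $h$ is unbounded on $Y_i$. By (\ref{HH}), $H_i/H\to1$ on $Y_i$ as $h\to\infty$. Thus $H_i$ is proper and unbounded on $Y_i$, and it is bounded where $|q|=r$.

For large $r'$, the set $Y'=Y_i\cap\{|H_i|>r'\}$ is therefore open in $Y$ and nonempty, and $H_i$ is a proper holomorphic map from $Y'$ to the exterior of the disc of radius $r'$. If $H_i$ were constant on a connected component of $Y'$, then this component would be compact and open in $Y$, hence equal to $Y$. So the image is not discrete. By the proper mapping theorem it is the whole exterior of the disc. This contradicts Lemma \ref{elim}(3).
\end{proof}

\begin{proposition}\label{algebraic}
An irreducible component $Y\not\subset\Z$ of $\Sigma$ of positive dimension is an algebraic curve on which $t$ is not constant.
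\end{proposition}
\begin{proof}
By Proposition \ref{vertical}, $t$ has discrete fibres on $Y\setminus\Z$. So $Y$ is an analytic curve and $t$ is not constant on it. By Lemma \ref{elim}(1), $t:Y\to T$ is proper above $\{\ell\neq0\}$, hence a finite ramified covering there.

Let $S$ be the Zariski closure of $Y$ in $\M$. It is irreducible of dimension at most two. Suppose that $\dim S=2$. The generic fibre of $S\to T$ is an irreducible curve over $\C(t)$, so it is complete or affine. If it is complete, then almost all fibres are compact curves. They lie in $\Z$, and so does $Y$, which is excluded.

So the generic fibre is affine, and there is a regular function $f$ on $S$ which is transcendental over $\C(t)$. The function $r\mapsto\sup\{|f(m)|:m\in S,\ h(m)\leq r\}$ is finite and semialgebraic. Hence it has polynomial growth \cite[\S2.6]{BCR}. By Lemma \ref{elim}(1), $\ell(t)^{N'}f$ is bounded on $Y$ by a polynomial in $|t|$, for some $N'$. The elementary symmetric functions of its values on the fibres of $Y\to T$ are then polynomials in $t$. So $f$ is algebraic over $\C(t)$ on $Y$, and therefore on $S$. This is a contradiction. Thus $\dim S=1$ and $Y=S$.
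\end{proof}

\subsection{Algebraic families of connections}
Let $\OO$ be the ring of germs at $t=\infty$ of functions $f$ which, for some $n$, are holomorphic in $t^{1/n}$ for large $|t|$ and satisfy $\log|f|\leq O(|t|^2)$. It is an integrally closed domain and contains an algebraic closure $K$ of $\C(t)$. For $f\in\OO$ and $\phi\in\mathbb{R}$ put
\[I(f,\phi)=\limsup_{r\to\infty}r^{-2}\log|f(re^{i\phi})|.\]
We need the Phragm\'en--Lindel\"of inequality
\begin{equation}\label{PL}
I(f,\phi)+I(f,\phi+\pi/2)\geq0\qquad\text{for }f\neq0.
\end{equation}
Indeed, if the sum is negative, then for some $c$ the function $e^{ct^2}f$ decays exponentially on both rays. In the variable $\sigma=-ie^{-2i\phi}t^2$ the region between the rays is $\{\re\sigma\geq0,\ |\sigma|\geq r\}$, which $\sigma\mapsto\sigma-r^2/\sigma$ maps onto a half-plane. By Carlson's theorem \cite[\S5.8]{Ti}, a function of exponential type on a half-plane which decays exponentially on the boundary is zero.

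The next lemma is a known form of Picard's theorem for a family of curves. We include a proof.

\begin{lemma}\label{picard}
Let the $K$-algebra $\mathcal{B}\subset\OO$ be the coordinate ring of a smooth affine curve over $K$, other than $\mathbb{A}^1$ and $\mathbb{G}_m$. Then every element of $\mathcal{B}$ has polynomial growth in $t$.
\end{lemma}
\begin{proof}
The completion of the curve, marked with its points at infinity, is a stable pointed curve. Apply stable reduction \cite{Kn}. For a suitable $\tau=t^{-1/n}$ we obtain a family $\mathcal{F}$ of stable pointed curves over a small disc in the $\tau$-plane, smooth for $\tau\neq0$. Let $\mathcal{F}^0$ be the complement of the marked sections above a smaller punctured disc $\Delta^*$. The inclusion $\mathcal{B}\subset\OO$ defines a holomorphic section $\Delta^*\to\mathcal{F}^0$, if $n$ is sufficiently divisible and $\Delta^*$ is small.

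We claim that $\mathcal{F}^0$ is hyperbolically embedded in $\mathcal{F}$. Otherwise Brody's lemma \cite[\S3.6]{Ko} gives a nonconstant holomorphic map $\C\to\mathcal{F}$ which is a locally uniform limit of maps from discs to $\mathcal{F}^0$. By Liouville's theorem its image lies in one fibre. By Hurwitz's theorem it avoids the marked sections. It also avoids the nodes. Indeed, near a node $\mathcal{F}$ has an equation $w_1w_2=\tau^e$, and $w_1,w_2$ have no zeros on $\mathcal{F}^0$. On a limit map through the node both would vanish identically. So the image lies in a component of a stable curve minus its special points. This is a hyperbolic Riemann surface, and the claim follows.

A holomorphic map from a punctured disc to a relatively compact, hyperbolically embedded subspace of $\mathcal{F}$ extends to a holomorphic map from the disc to $\mathcal{F}$ \cite[\S6.3]{Ko}. The elements of $\mathcal{B}$ are pull-backs under our section of meromorphic functions on $\mathcal{F}$, after a further ramification if necessary. So they are meromorphic at $\tau=0$.
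\end{proof}

\begin{proposition}\label{constant}
Let $Y\subset\Sigma$ be an irreducible algebraic curve on which $t$ is not constant. Then $x$ is constant on $Y$.
\end{proposition}
\begin{proof}
Choose a branch of $Y$ above $t=\infty$. It gives an embedding $\C(Y)\subset K$. Take $i=2$ if $q$ is bounded on the branch, and $i=1$ otherwise. Then $H_i\in K$, and $H=H_i+O(h^{3/2})$ by (\ref{HH}). If $H_i/t^3\to\infty$, then $h/|t|\to\infty$ and $H/H_i\to1$. As $H_i$ takes all large values on the branch, this contradicts Lemma \ref{elim}(3). Therefore $h=O(|t|)$, and $H/t^3$ has a limit $E\in\C$.

Every sequence on the branch with $t\to\infty$ has a subsequence which is scaled for $\rho=|t|$. So Lemma \ref{wkb} shows that $x_1,\dots,x_4\in\OO$. With the notation of Proposition \ref{decay},
\begin{equation}\label{small}
I(g_{k+j},\phi_j)<0\qquad\text{for all }j\in\mathbb{Z}.
\end{equation}

Suppose that $x$ is not constant. By Lemma \ref{surface}(3), for each $j$ one of $g_{k+j-1},g_{k+j+1}$ is a nonzero element of $\OO$. By (\ref{PL}) and (\ref{small}), it has $I(\cdot,\phi_j)>0$. It is a polynomial in $x$, and therefore
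\begin{equation}\label{large}
\max_lI(x_l,\phi_j)>0\qquad\text{for all }j\in\mathbb{Z}.
\end{equation}
In particular $K(x)\neq K$. Since $\dim V\leq2$, the field $K(x)$ has transcendence degree one over $K$. Let $\mathcal{B}\subset\OO$ be the normalization of $K[x]$. It is the coordinate ring of a smooth affine curve over $K$, and each point at infinity of this curve is a pole of some $x_l$. By Lemma \ref{picard} and (\ref{large}), either $\mathcal{B}=K[w]$ or $\mathcal{B}=K[w,w^{-1}]$.

In both cases we can arrange that $I(w,\phi_0)>0$ and $I(w,\phi_2)>0$. For $K[w]$ this follows at once from (\ref{large}). For $K[w,w^{-1}]$, the function $\log|w|$ is harmonic in some $t^{1/n}$ for large $|t|$, and is $O(|t|^2)$. Hence $\log|w|=\re(ct^2)+o(|t|^2)$ for some $c\in\C$. By (\ref{large}) the number $\re(ce^{2i\phi_0})=\re(ce^{2i\phi_2})$ is nonzero. If it is negative, we replace $w$ by $w^{-1}$.

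Let $f\in\mathcal{B}$ be nonzero, of degree $\geq0$ in $w$, and let $j\in\{0,2\}$. On the ray $\arg t=\phi_j$ there is a sequence along which $w$ is exponentially large. There the leading term of $f$ dominates, so $I(f,\phi_j)\geq0$. By (\ref{small}), both $g_k$ and $g_{k+2}$ must therefore vanish at the point $w=\infty$. By Lemma \ref{surface}(3), no $x_l$ has a pole at this point, a contradiction.
\end{proof}

\subsection{The Ax--Schanuel inequality}
Let $U\subset\M$ be a connected, locally closed complex submanifold. Write $\td(U)$ for the dimension of the Zariski closure of $\{(m,x(m))\mid m\in U\}$ in $\M\times\X$. Unless $q$ is identically $0$ or $\infty$ on $U$, this is the transcendence degree over $\C$ of the field of functions $\C(t,q,p,x_1,\dots,x_4)$ on $U$. Call $U$ {\it exceptional} if it lies in $\Z$ or in a rational solution. By Observations \ref{ric}, for $U\not\subset\Z$ one may equally use $\M^+\times\mathcal{R}^+$ to define $\td(U)$.

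\begin{theorem}\label{main}
Let $\theta_0,\theta_\infty\in\C$ be arbitrary and let $\dim U\geq1$. Then
\[\td(U)\geq\dim U+2\]
if and only if $U$ is not exceptional.
\end{theorem}
\begin{proof}
If $U$ is exceptional, then $x$ is constant on $U$, and $U$ lies in a proper algebraic subset of $\M$. So $\td(U)\leq2$.

Next let $\dim U=1$, $U\not\subset\Z$ and $\td(U)\leq2$. Take for $V$ the Zariski closure of the graph of $x$ on $U$, and let $Y$ be an irreducible component of $\Sigma$ containing $U$. By Propositions \ref{algebraic} and \ref{constant}, $Y$ is an algebraic curve on which $x$ is constant. By (\ref{RH}), it lies in a solution and $t$ is injective on it. So this solution is rational, and $U$ is exceptional.

Finally let $d=\dim U\geq2$ and $U\not\subset\Z$. Choose a point $m\in U\setminus\Z$ and regular functions $\varphi_1,\dots,\varphi_{d-1}$ on a chart whose differentials are independent on $T_mU$. If $t$ is not constant on $U$, we do this with $\varphi_1=t$. Near $m$, cut $U$ successively by the equations $\varphi_j=\varphi_j(m)$. Each step lowers $\td$ by at least one, since the Zariski closures are irreducible. The result is a curve $U'\not\subset\Z$ on which $t$ is constant. It is not exceptional, so $\td(U)\geq\td(U')+d-1\geq d+2$.
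\end{proof}

Call an irreducible analytic set {\it algebraic} if it has the same dimension as its Zariski closure. The theorem gives an Ax--Lindemann statement for $RH^{ext}$ and for its inverse.

\begin{corollary}
Let $U$ be non-exceptional of positive dimension, and let $U'$ be its image in $\X\times T$. If one of $U,U'$ is algebraic, then the other is Zariski dense in the whole space or, when $t$ is constant, in the fibre of $t$. Both are algebraic only if $U$ is open in $\M$ or in some $\M_{t_0}$.
\end{corollary}
\begin{proof}
By (\ref{RH}), $U$ and $U'$ have the same dimension $d$. The coordinates on the algebraic side, which include $t$, generate a field of transcendence degree $d$. By Theorem \ref{main}, the coordinates on the other side have transcendence degree two over this field, and so over $\C(t)$.
\end{proof}

\begin{observations} {\it Sharpness and examples.}
Equality holds in Theorem \ref{main} for every non-exceptional algebraic $U$. So the bound is optimal for $d=1,2,3$.

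Let $q(t)\neq0$ and $p(t)$ be algebraic functions which do not form a solution and whose graph does not lie in $\Z$. Then the monodromy data of the corresponding family of connections have transcendence degree two over $\C(t)$.

Let $D\subset\X$ be an algebraic curve, for instance a line on which a Stokes multiplier vanishes (such lines describe truncated solutions, see \cite{Ka,RS}). Then every irreducible algebraic curve in the analytic surface $x^{-1}(D)$ lies in $\Z$ or is a rational solution.
\end{observations}

\section{The rank three family}
Let $\epsilon_1+\epsilon_2+\epsilon_3=0$. The second family of \cite{PT} is the space $\mathcal{N}=\C^3$ of Noumi--Yamada operators
\begin{equation}\label{NY}
\zeta\frac{d}{d\zeta}+\begin{pmatrix}\epsilon_1&f_1&1\\\zeta&\epsilon_2&f_2\\f_0\zeta&\zeta&\epsilon_3\end{pmatrix},\qquad\tau=f_0+f_1+f_2.
\end{equation}
It is known that a Laplace transform links this Lax pair to one of rank two \cite{JKT,SHC}. We compute its effect on the Stokes multipliers.

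\medskip
\noindent{\it The Stokes multipliers.} Put $w_n=e^{2\pi in/3}\zeta^{1/3}$. There is a formal solution $\widehat\Phi_n$ whose first coordinate starts with $w_n^{-1}\exp(-\frac32w_n^2-\tau w_n)$. It depends on $n$ modulo $3$, and the formal monodromy permutes these three solutions cyclically. The quotient $\widehat\Phi_m/\widehat\Phi_n$ has maximal descent where $w_m^2-w_n^2>0$. So the sum of $\widehat\Phi_n$ jumps in two directions modulo $3\pi$. At $(n+\frac54)\pi$ it jumps by a multiple of the sum of $\widehat\Phi_{n+1}$, and at $(n+\frac74)\pi$ by a multiple of the sum of $\widehat\Phi_{n+2}$. In the directions within $5\pi/4$ of $n\pi$, the sum is the solution $\Phi_n$ of fastest decay on $\arg\zeta=n\pi$. Therefore
\begin{equation}\label{rec3}
\Phi_{n+2}=\Phi_{n-1}+\xi_{2n+1}\Phi_n+\xi_{2n+2}\Phi_{n+1},
\end{equation}
where $\xi_j$ is the Stokes multiplier in the direction $(2j-1)\pi/4$. Any three consecutive $\Phi_n$ form a basis. Up to the sign convention for Stokes matrices, $\xi_1,\dots,\xi_4$ are the coordinates of the monodromy space of \cite[\S3]{PT}.

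\medskip
\noindent{\it The map to $\M$.} Put $d_1=\epsilon_1-\epsilon_3$, $d_2=\epsilon_2-\epsilon_3$ and
\[B=\begin{pmatrix}f_2w+d_2&f_2w+f_0f_2+d_2\\w(w+f_1)&w^2+(f_0+f_1)w+d_1-1\end{pmatrix},\]
\[\theta_0=1+\epsilon_1-\epsilon_2,\quad\theta_\infty=-1-3\epsilon_3,\quad w=\sqrt2\,z,\quad t=\sqrt2\,\tau.\]
Then $\operatorname{tr}B=w^2+\tau w+\theta_\infty$, and $\det B$ has degree at most one in $w$. (The trace dictates this value of $\theta_\infty$, which differs from the one printed in \cite[\S3]{PT}.) The traceless part $A$ of $B$ has $b_{-1}=0$ and $a_0=1-\theta_0/2$. So it satisfies the conditions of Section 1, and we obtain a morphism $\iota:\mathcal{N}\to\M(\theta_0,\theta_\infty)$ with
\[q=-f_1/\sqrt2,\qquad2p=f_1(f_0-f_2)+1-\epsilon_1+\epsilon_2.\]
On $f_1=0$ the equation of $ST_2$ gives, by continuity, $H_2=(\epsilon_1-\epsilon_2)(f_0-f_2)/\sqrt2$. If $\epsilon_1=\epsilon_2$, the plane $f_1=0$ is mapped to the points $q=H_2=0$, $p=\frac12$, which have monodromy $-1$ \cite[Proposition 2.1]{PT}. Thus $\iota$ is always injective outside $\iota^{-1}(\Z)$.

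\begin{proposition}\label{compare}
Put $\nu=e^{2\pi i\epsilon_3}$. On $\mathcal{N}$ one has
\[(\xi_1,\xi_2,\xi_3,\xi_4)=(\nu x_3,\ -\nu^{-1}x_2,\ \nu x_1,\ -\nu^{-1}x_4)\circ\iota.\]
\end{proposition}
\begin{proof}
Write $\vartheta=w\frac{d}{dw}$. The vectors $\tilde y_k=z^{-\theta_\infty/2}e^{-(z^2+tz)/2}y_k$ are solutions of $(\vartheta+B)\tilde y=0$. To a solution $\tilde y=(\chi_1,\chi_2)$ attach
\[\varphi[\tilde y]=(\varphi_1,\varphi_2,\varphi_3)=\big(\chi_2/w,\ \chi_1+\chi_2,\ f_0\chi_2+w(\chi_1+\chi_2)\big).\]
Then $\varphi_3=w(f_0\varphi_1+\varphi_2)$, and the two equations for $\tilde y$ become
\begin{equation}\label{phi}
(\vartheta+d_1)\varphi_1+f_1\varphi_2+\varphi_3=0,\qquad\vartheta(\varphi_2-w\varphi_1)+d_2\varphi_2+f_2\varphi_3=0.
\end{equation}
Define
\[F_k(\zeta)=\int e^{-\zeta/w}\varphi[\tilde y_k]\,\frac{dw}{w},\]
along a path on the universal covering which leaves $0$ in the direction $\arg\zeta$ and goes to infinity in the direction $k\pi/2$. Note that $e_+$ and $e_-$ are proportional to $(0,1)$ and $(1,-1)$.

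For even $k$ the integrand decays exponentially at both ends. By partial integration, $\zeta\frac{d}{d\zeta}$ acts on $\varphi$ as $\vartheta$, and multiplication by $\zeta$ acts as $\varphi\mapsto-\vartheta(w\varphi)$. By (\ref{phi}) and the formula for $\varphi_3$, the vector $\zeta^{-\epsilon_3}F_k$ is a solution of (\ref{NY}). Let $k=2n$ and $\arg\zeta=n\pi$, and integrate along the ray $\arg w=n\pi$. There $\varphi_1\sim c\,w^{3\epsilon_3}e^{-w^2/2-\tau w}$, with $c\neq0$ independent of $n$. Laplace's method at the saddle point $w_n$, which lies on this ray, shows that the first coordinate of $F_{2n}$ is asymptotic to
\[c'\,w_n^{3\epsilon_3}|w_n|^{-1}\exp(-\tfrac32w_n^2-\tau w_n),\qquad c'=c\sqrt{2\pi/3}\,e^{\tau^2/6}.\]
Since $w_n^{3\epsilon_3}=\nu^n\zeta^{\epsilon_3}$ and $|w_n|=(-1)^nw_n$, we conclude that
\begin{equation}\label{norm}
F_{2n}=c'(-\nu)^n\zeta^{\epsilon_3}\Phi_n.
\end{equation}

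For odd $k$, $\tilde y_k$ has an expansion $e_-+O(1/w)$ on $|\arg w-k\pi/2|<3\pi/4$. So $\varphi_1$ and $\varphi_2$ are $O(1/w)$ there, and by (\ref{phi}) so is $\varphi_3$. Hence $F_k$ converges, and its direction at infinity may be turned by $\pm\pi/2$. It follows that
\begin{equation}\label{even}
F_{k+1}-F_{k-1}=s_kF_k\qquad\text{for even }k.
\end{equation}

Let $J_k$ be the integral with the same integrand as $F_k$, along a path which leaves $0$ in the direction $\arg\zeta$ and returns to $0$ along the direction $\arg\zeta-2\pi$. This path does not depend on $k$, so $J_{k+1}-J_{k-1}=s_kJ_k$ for all $k$. Let the path pass through infinity in the direction $k\pi/2$, and substitute $w\mapsto e^{2\pi i}w$ in its second half. This gives $J_k=F_k-\alpha^2F_{k+4}$ for even $k$. For odd $k$ it gives, using (\ref{even}),
\[J_k=F_k-F_{k+4}=-s_{k+1}F_{k+1}-\alpha^2s_{k-1}F_{k+3}.\]
For odd $k$ the relation $J_{k+1}-J_{k-1}=s_kJ_k$ therefore reads
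\[\alpha^2F_{k+5}=-F_{k-1}+x_kF_{k+1}+\alpha^2x_{k-1}F_{k+3}.\]
Take $k=2n-1$ and insert (\ref{norm}) and $\alpha^2=\nu^{-3}$. The result is
\[\Phi_{n+2}=\Phi_{n-1}+\nu x_{2n-1}\Phi_n-\nu^{-1}x_{2n-2}\Phi_{n+1}.\]
Comparison with (\ref{rec3}) for $n=0,1$ ends the proof.
\end{proof}

\begin{corollary}
Let $\epsilon_1,\epsilon_2,\epsilon_3$ be arbitrary with sum zero, and let $U\subset\mathcal{N}$ be a connected, locally closed complex submanifold of dimension $d\geq1$. Suppose that $\iota(U)$ lies neither in $\Z$ nor in a rational solution. Then the field of functions $\C(f_0,f_1,f_2,\xi_1,\dots,\xi_4)$ on $U$ has transcendence degree at least $d+2$ over $\C$.
\end{corollary}
\begin{proof}
Replace $U$ by a small open subset on which $\iota$ is an embedding. By the identity theorem, $\iota(U)$ is still not exceptional. Apply Theorem \ref{main} and Proposition \ref{compare}.
\end{proof}

\end{document}
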